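\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}

\title[Interior regularity for singular kernels]{Nonlocal Dirichlet problems with singular kernels: a short proof of interior regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the problem $Lu=g$ in $\Omega$, $u=0$ outside $\Omega$, for a symmetric stable operator $L$ of order $2s$. Ros-Oton and Valdinoci proved that $g\in C^\beta(\overline\Omega)$ implies $u\in C^{\beta+2s}_{\rm loc}(\Omega)$ for $\beta<1+s$ with $\beta+2s$ not an integer, if either $\Omega$ is convex, or $\Omega$ is $C^{1,1}$ and the spectral measure is bounded.

We give a short proof of this theorem, by applying the strong maximum principle to one Littlewood--Paley piece of $u$ at a time. It needs no Schauder estimate and no iteration, and it also covers the endpoint $\beta=1+s$.
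\end{abstract}

\maketitle

\section{Introduction}

For the fractional Laplacian, the smoothness of a solution near an interior point is governed by the right hand side near that point. For anisotropic operators of fractional order this may fail, since a rough kernel can carry singularities from the boundary to the interior. The operators considered here are
\begin{equation}\label{L}
Lu(x)=\int_0^{+\infty}d\rho\int_{S^{n-1}}da(\omega)\,
\frac{2u(x)-u(x+\rho\omega)-u(x-\rho\omega)}{\rho^{1+2s}},
\end{equation}
where $s\in(0,1)$ and the spectral measure $a\ge0$ satisfies, for some $\lambda,\Lambda>0$,
\begin{equation}\label{ell}
\inf_{e\in S^{n-1}}\int_{S^{n-1}}|\omega\cdot e|^{2s}\,da(\omega)\ge\lambda
\qquad\text{and}\qquad a(S^{n-1})\le\Lambda .
\end{equation}
The measure $a$ may be singular, as it is for $(-\partial_1^2)^s+\dots+(-\partial_n^2)^s$. In terms of the even measure $\nu$ on $\R^n$ defined by
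$$\int F\,d\nu=\int_0^{+\infty}d\rho\int_{S^{n-1}}da(\omega)\,\frac{F(\rho\omega)+F(-\rho\omega)}{\rho^{1+2s}},$$
we have $Lu(x)=\frac12\int\big(2u(x)-u(x+y)-u(x-y)\big)\,d\nu(y)$.

We study weak solutions of
\begin{equation}\label{eq}
\left\{\begin{array}{rcll}
Lu&=&g&\text{in }\Omega,\\
u&=&0&\text{in }\R^n\setminus\Omega.
\end{array}\right.
\end{equation}
This means that $u$ vanishes outside $\Omega$, that $\iint(u(x)-u(x+y))^2\,d\nu(y)\,dx$ is finite, and that for all $\zeta\in C_0^\infty(\Omega)$
$$\frac12\iint\big(u(x)-u(x+y)\big)\big(\zeta(x)-\zeta(x+y)\big)\,d\nu(y)\,dx=\int g\,\zeta .$$

The interior Schauder estimate of Ros-Oton and Serra \cite[Theorem 1.1]{RS} states that, for $\beta+2s$ not an integer, a solution of $Lu=g$ in $B_1$ satisfies
\begin{equation}\label{Sch}
\|u\|_{C^{\beta+2s}(B_{1/2})}\le C\big(\|g\|_{C^\beta(B_1)}+\|u\|_{C^\beta(\R^n)}\big).
\end{equation}
Solutions of \eqref{eq} are in general only $C^s$ across $\partial\Omega$, so \eqref{Sch} stops at $C^{3s}_{\rm loc}(\Omega)$. Ros-Oton and Valdinoci showed that $3s$ is indeed the limit for a singular measure in a certain smooth nonconvex domain \cite[Theorem 1.2]{RV}. Their main result, \cite[Theorem 1.1]{RV}, gains almost one more derivative under either of two geometric assumptions. It is the case $\beta<1+s$ of the following statement.

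\begin{thm}\label{MAIN}
Let $\beta\in(0,1+s]$, with $\beta+2s$ not an integer. Suppose that either
\begin{equation}\label{H1}
\text{$\Omega$ is a bounded convex domain,}
\end{equation}
or
\begin{equation}\label{H2}
\text{$\Omega$ is a bounded $C^{1,1}$ domain and $a$ has a density in $L^\infty(S^{n-1})$.}
\end{equation}
If $u$ is a weak solution of \eqref{eq} with $g\in C^\beta(\overline\Omega)$, then $u\in C^{\beta+2s}_{\rm loc}(\Omega)$. Moreover, for every $\delta>0$,
$$\|u\|_{C^{\beta+2s}(\Omega_\delta)}\le C\,\|g\|_{C^\beta(\overline\Omega)},$$
where $\Omega_\delta=\{x\in\Omega:{\rm dist}(x,\partial\Omega)>\delta\}$. The constant depends only on $n$, $s$, $\beta$, $\lambda$, $\Lambda$, $\Omega$, $\delta$ and, in case \eqref{H2}, on $\|a\|_{L^\infty}$.
\end{thm}

As in \cite{RV}, for $\beta=1$ it is enough that $g$ be Lipschitz. The endpoint $\beta=1+s$ gives $u\in C^{1+3s}_{\rm loc}(\Omega)$ when $3s$ is not an integer, and to our knowledge it is new. We do not address whether $1+3s$ is optimal.

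The proof in \cite{RV} starts from \eqref{Sch} and from the boundary estimate of \cite{RS}. It cuts off the solution, estimates the resulting error in weighted H\"older norms in three ranges of exponents, and iterates, gaining $2s$ derivatives at each step. Our proof uses only one external result, the boundary bound $|u|\le Cd^s$, where $d$ is the distance to $\partial\Omega$. In particular it does not use \eqref{Sch}.

The idea is the following. Let $P_ru$ be the part of $u$ with frequencies of size $1/r$. The theorem follows by summation from the single inequality
\begin{equation}\label{idea}
|P_ru|\le C\,r^s\,(1+d/r)^{-\beta-s}.
\end{equation}
Near $\partial\Omega$ this is just the boundary bound. If it failed, we would rescale $P_ru$ around the point where it fails the most. In the limit we would get an entire solution of $Lv=0$ that attains its maximum and has no zero frequency, and this is impossible. The geometry enters only when we pass to the limit in the equation, through the fact that a layer of width $r$ around $\partial\Omega$ has $\nu$-measure $O(r)$ when seen from a fixed interior point. Heuristically, since $P_ru$ has size $r^s$ in this layer, the layer contributes $r^{1+s}$ to $LP_ru$, while $g$ contributes $r^\beta$. This explains the range of $\beta$.

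Several ingredients have precedents. Maximum principles for frequency localized functions are due to Wang and Zhang \cite{WZ}. For singular stable operators in the whole space, Littlewood--Paley proofs of Schauder estimates were given by Hao, Wang and Wu \cite{HWW} and by Li and Zhao \cite{LZ}. The latter is the closest in method: it proves a maximum principle by compactness, after a further decomposition of the frequencies into cones. We do not need cones, because our limit solves the equation at every point, and so its maximum propagates as in the classical argument for the Choquet--Deny theorem \cite{CD}. Proving Schauder estimates by blow-up is the method of Simon \cite{Si}, and it is also how \eqref{Sch} is obtained in \cite{RS}. Finally, our estimate on boundary layers is a two-sided version of \cite[Lemmas 3.1 and 4.1]{RV}. Its proof uses the concavity of the distance, as do Dong and Ryu \cite[Section 3]{DR}. What we add is the weight in \eqref{idea}, which allows us to treat each frequency separately and in one step.

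The paper is organized as follows. Section \ref{S2} introduces the frequency decomposition. Section \ref{S3} estimates the measure of boundary layers, and Section \ref{S4} estimates $LP_ru$. In Section \ref{S5} we prove \eqref{idea} and deduce Theorem \ref{MAIN}.

\section{Framework and frequency decomposition}\label{S2}

From now on we assume \eqref{H1} or \eqref{H2}. By linearity we suppose that $\|g\|_{C^\beta(\overline\Omega)}\le1$. Constants $C$ depend only on the quantities listed in Theorem \ref{MAIN}, other than $\delta$. We set
$$\gamma=\beta+s\in(s,1+2s]\qquad\text{and}\qquad d(x)={\rm dist}(x,\partial\Omega)\quad\text{for all }x\in\R^n .$$

Weak solutions are bounded (see \cite[Section 5]{R}), and their boundary behavior is given by the following result. It is \cite[Proposition 4.6]{RS}, which is also the starting point of \cite{RV}; see \cite[Proposition 2.8]{GH} for a restatement.

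\begin{prop}[\cite{RS}]\label{BD}
Let $L$ satisfy \eqref{L}--\eqref{ell}, and let $\Omega$ be a bounded Lipschitz domain with the uniform exterior ball condition. If $u$ is a bounded weak solution of \eqref{eq} with $g\in L^\infty(\Omega)$, then $\|u\|_{C^s(\R^n)}\le C\|g\|_{L^\infty(\Omega)}$, with $C$ depending only on $n$, $s$, $\lambda$, $\Lambda$ and $\Omega$.
\end{prop}

This applies both to convex and to $C^{1,1}$ domains. We only need the consequence
\begin{equation}\label{bd}
|u|\le C\,d^s\quad\text{in }\R^n .
\end{equation}
Since $\nu$ is even, the weak formulation can be written as
\begin{equation}\label{weak}
\int u\,L\zeta=\int g\,\zeta\qquad\text{for all }\zeta\in C_0^\infty(\Omega).
\end{equation}
We also note that $\nu(tE)=t^{-2s}\nu(E)$ and $\nu(\R^n\setminus B_t)\le Ct^{-2s}$ for $t>0$.

For a kernel $f$ we write $f_r(x)=r^{-n}f(x/r)$. Fix a real even Schwartz function $\Phi$ with $\widehat\Phi=1$ in $B_1$ and $\widehat\Phi=0$ outside $B_2$, and let
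$$\varphi=\Phi-\Phi_2,\qquad P_ru=\varphi_r*u .$$
Then $\widehat\varphi$ is supported in $\{1/2\le|\xi|\le2\}$, so all the moments of $\varphi$ vanish. Fix also a real even Schwartz function $\eta$ with $\widehat\eta=1$ on this annulus and $\widehat\eta(0)=0$. Thus
\begin{equation}\label{rep}
P_ru=\eta_r*P_ru\qquad\text{and}\qquad\int\eta=0 .
\end{equation}
Since $\varphi_r=\Phi_r-\Phi_{2r}$, for every $R>0$ we have
\begin{equation}\label{LP}
u=\Phi_R*u+\sum_{j\ge1}P_{2^{-j}R}\,u\qquad\text{in }L^1(\R^n).
\end{equation}
Finally, we define the weight $W_r=1+d/r$. As $d$ is $1$-Lipschitz,
\begin{equation}\label{W}
|W_r(x+ry)-W_r(x)|\le|y|,\qquad\text{and so}\qquad W_r(x)\le(1+|y|)\,W_r(x+ry).
\end{equation}

The boundary bound gives \eqref{idea} near $\partial\Omega$ and outside $\Omega$:

\begin{lem}\label{easy}
For every $r>0$,
$$|P_ru|\le Cr^sW_r^{s}\quad\text{in }\R^n\qquad\text{and}\qquad|P_ru|\le Cr^sW_r^{-\gamma}\quad\text{in }\R^n\setminus\Omega .$$
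\end{lem}

\begin{proof}
We have $P_ru(x)=\int\varphi(y)\,u(x-ry)\,dy$. By \eqref{bd},
$$|u(x-ry)|\le Cr^sW_r(x)^s(1+|y|)^s,$$
which gives the first claim. If $x\notin\Omega$ and $x-ry\in\Omega$, the segment between these two points meets $\partial\Omega$. Hence both $d(x)$ and $d(x-ry)$ are at most $r|y|$, and
$$|u(x-ry)|\le Cr^s|y|^s\le Cr^sW_r(x)^{-\gamma}(1+|y|)^{s+\gamma}.$$
This gives the second claim.
\end{proof}

\section{An integral computation for boundary layers}\label{S3}

Apart from \eqref{bd}, the geometric assumptions are used only in the next lemma.

\begin{lem}\label{layer}
Let $x\in\Omega$, $R=d(x)$ and $0<t\le R/2$. Then
$$\nu\big(\{y\in\R^n:\ d(x+y)\le t\}\big)\le C\,t\,R^{-1-2s}.$$
\end{lem}

\begin{proof}
Assume \eqref{H1}. The signed distance, equal to $d$ in $\Omega$ and to $-d$ outside, is concave, because its value at $z$ is $\inf_{|e|=1}\sup_{p\in\Omega}(p-z)\cdot e$. Fix $\omega\in S^{n-1}$ and let $f(\rho)$ be its value at $x+\rho\omega$. Then $f$ is concave and $1$-Lipschitz, $f(0)=R$, and $f(\rho)\to-\infty$ as $\rho\to+\infty$. Let $\rho_0\ge R/2$ be the first positive point at which $f=t$. By concavity,
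$$f(\rho)\le t-\frac{R-t}{\rho_0}(\rho-\rho_0)\le t-\frac{R}{2\rho_0}(\rho-\rho_0)\qquad\text{for }\rho\ge\rho_0 .$$
So the set $\{\rho>0:|f(\rho)|\le t\}$ lies in $[\rho_0,\ \rho_0+4t\rho_0/R]$. The integral of $\rho^{-1-2s}$ over this interval is at most $4tR^{-1}\rho_0^{-2s}\le16\,tR^{-1-2s}$. Integrating in $\omega$ gives the claim.

Assume now \eqref{H2}, so that $d\nu\le C|y|^{-n-2s}dy$. The boundary is contained in finitely many rotated graphs of Lipschitz functions on $\R^{n-1}$. A point within distance $t$ of such a graph is within vertical distance $Ct$ of it. Hence, by Fubini's theorem,
$$|\{d\le t\}\cap B_\rho(x)|\le Ct\rho^{n-1}\qquad\text{for all }\rho>0 .$$
Since $d(x+y)\le t$ forces $|y|\ge R/2$, summing over the annuli $B_{2^jR}\setminus B_{2^{j-1}R}$, $j\ge0$, gives the bound $C\sum_{j\ge0}t\,(2^jR)^{-1-2s}\le CtR^{-1-2s}$.
\end{proof}

\section{Localization of the equation}\label{S4}

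The equation holds only in $\Omega$, while $\varphi$ is not compactly supported. We therefore cut off the kernel. Because $\varphi$ decays rapidly, the error is controlled by \eqref{bd} alone.

\begin{lem}\label{loc}
If $x\in\Omega$ and $0<r\le d(x)$, then $|LP_ru(x)|\le C\,r^\beta\,d(x)^{-\gamma}$.
\end{lem}

\begin{proof}
After a translation, $x=0$. Let $R=d(0)$ and $\varepsilon=r/R\le1$. Fix $\chi\in C_0^\infty(B_1)$ with $\chi=1$ in $B_{1/2}$, and set
$$Z=(1-\chi)\varphi_\varepsilon,\qquad G(y)=\chi(y)\,g(Ry).$$
Then $\varphi_r=(\chi\varphi_\varepsilon)_R+Z_R$, and the first summand belongs to $C_0^\infty(\Omega)$. By \eqref{weak} and scaling,
\begin{equation}\label{split}
LP_ru(0)=\int u\,L\varphi_r=\int G\,\varphi_\varepsilon+R^{-2s}\int u(Ry)\,LZ(y)\,dy .
\end{equation}

Since $R\le{\rm diam}\,\Omega$, we have $\|G\|_{C^\beta(\R^n)}\le C$. So there is an affine function $\ell$ with $|G(y)-\ell(y)|\le C|y|^\beta$. As $\int\ell\,\varphi_\varepsilon=0$, the first term in \eqref{split} is at most $C\varepsilon^\beta$ in absolute value.

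For the second term, let $\|f\|_*=\int(1+|y|)^s|f(y)|\,dy$. By \eqref{bd} we have $|u(Ry)|\le CR^s(1+|y|)^s$, so this term is bounded by $CR^{-s}\|LZ\|_*$. Since $\varphi$ is a Schwartz function and $Z=0$ in $B_{1/2}$,
$$\|Z\|_*+\|\nabla^2Z\|_*\le C\varepsilon^2 .$$
Also, $\|f(\cdot+h)\|_*\le(1+|h|)^s\|f\|_*$. Using Taylor's formula for $|h|\le1$ and the triangle inequality for $|h|>1$, we get
$$\|2Z-Z(\cdot+h)-Z(\cdot-h)\|_*\le C\varepsilon^2\min\{|h|^2,|h|^s\}.$$
The right hand side is $\nu$-integrable in $h$, and therefore $\|LZ\|_*\le C\varepsilon^2$.

Since $\beta<2$ and $R\le{\rm diam}\,\Omega$, both terms in \eqref{split} are bounded by $C\varepsilon^\beta R^{-s}=Cr^\beta R^{-\gamma}$.
\end{proof}

\section{$C^{\beta+2s}$-regularity in one step}\label{S5}

We now prove \eqref{idea}.

\begin{prop}\label{KEY}
For every $r>0$ we have $|P_ru|\le C\,r^s\,W_r^{-\gamma}$ in $\R^n$.
\end{prop}

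\begin{proof}
Suppose not. Then there are measures $a_k$, right hand sides $g_k$ and solutions $u_k$, satisfying our assumptions with the same $\Omega$ and the same constants, and radii $r_k>0$, such that
$$M_k=\max_{\R^n}\ r_k^{-s}\,W_{r_k}^\gamma\,|P_{r_k}u_k|\longrightarrow+\infty .$$
The maximum is attained at some point $x_k$, because $P_{r_k}u_k$ is a Schwartz function. Let $L_k$ and $\nu_k$ correspond to $a_k$, and define
$$v_k(y)=\frac{P_{r_k}u_k(x_k+r_ky)}{P_{r_k}u_k(x_k)},\qquad H_k(y)=W_{r_k}(x_k+r_ky),\qquad N_k=H_k(0).$$
Note that $|P_{r_k}u_k(x_k)|=M_k\,r_k^s\,N_k^{-\gamma}$. By Lemma \ref{easy}, $x_k\in\Omega$ for large $k$, and $M_k\le CN_k^{\gamma+s}$. Hence $N_k\to+\infty$. The definition of $M_k$ and Lemma \ref{easy} give, respectively,
\begin{equation}\label{two}
|v_k|\le\Big(\frac{N_k}{H_k}\Big)^{\gamma}\qquad\text{and}\qquad|v_k|\le\frac{C\,N_k^\gamma\,H_k^s}{M_k}.
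\end{equation}

\smallskip\noindent{\it Step 1: the limit.}
By \eqref{W} and \eqref{two}, $|v_k(y)|\le(1+|y|)^\gamma$, and by \eqref{rep}, $v_k=\eta*v_k$. So all the derivatives of $v_k$ are locally bounded, uniformly in $k$. Along a subsequence, $v_k\to v$ in $C^2_{\rm loc}(\R^n)$, and $a_k$ converges weakly to a measure satisfying \eqref{ell}. In the rest of this proof, $a$ and $L$ denote this measure and its operator. By \eqref{W}, $H_k/N_k\to1$ pointwise. Thus \eqref{two} and dominated convergence give
\begin{equation}\label{v}
|v|\le1=v(0)\qquad\text{and}\qquad v=\eta*v .
\end{equation}

\smallskip\noindent{\it Step 2: $Lv=0$ in $\R^n$.}
Fix $z\in\R^n$. For large $k$, the point $p_k=x_k+r_kz$ lies in $\Omega$ and $d(p_k)\ge r_kN_k/2\ge r_k$. By Lemma \ref{loc} and since $\gamma=\beta+s$,
\begin{equation}\label{src}
|L_kv_k(z)|\le C\,\frac{r_k^{2s}\,r_k^\beta\,(r_kN_k)^{-\gamma}}{M_k\,r_k^s\,N_k^{-\gamma}}=\frac{C}{M_k}\longrightarrow0 .
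\end{equation}

Next we control the tails. Let $E_k=\{y:H_k(z+y)\le N_k/8\}$. Outside $E_k$ we have $|v_k(z+y)|\le8^\gamma$. We split $E_k$ into the layers
$$E_{k,j}=\{y\in E_k:\ 2^j\le H_k(z+y)<2^{j+1}\},\qquad j\ge0 .$$
If $E_{k,j}$ is not empty, then $2^j\le N_k/8$, and so $2^{j+1}r_k\le d(p_k)/2$. By scaling and Lemma \ref{layer},
$$\nu_k(E_{k,j})\le r_k^{2s}\,\nu_k\big(\{y:d(p_k+y)\le2^{j+1}r_k\}\big)\le C\,2^j\,N_k^{-1-2s}.$$
On the other hand, $1\le H_k(z+y)\le N_k$ for $y\in E_k$, so there we may replace $\gamma$ by $1+2s$ in \eqref{two}. This gives
$$|v_k(z+y)|\le C\,N_k^{1+2s}\min\big\{2^{-(1+2s)j},\ 2^{sj}/M_k\big\}\qquad\text{for }y\in E_{k,j}.$$
Multiplying the last two bounds and summing in $j$, we find
\begin{equation}\label{tail}
\int_{E_k}|v_k(z+y)|\,d\nu_k(y)\le C\sum_{j\ge0}\min\big\{2^{-2sj},\ 2^{(1+s)j}/M_k\big\}\longrightarrow0,
\end{equation}
by dominated convergence.

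For $T>0$, let $L_k^T$ and $L^T$ be the operators obtained by restricting the integral in \eqref{L} to $\rho\le T$. Then
$$L_k^Tv_k(z)=L_kv_k(z)-\int_{\{|y|>T\}}\big(v_k(z)-v_k(z+y)\big)\,d\nu_k(y).$$
By \eqref{src}, \eqref{tail} and the bound outside $E_k$,
$$\limsup_{k\to\infty}|L_k^Tv_k(z)|\le CT^{-2s}.$$
Since $v_k\to v$ in $C^2_{\rm loc}$, the integral in $\rho$ defining $L_k^Tv_k(z)$ converges, uniformly in $\omega$, to the corresponding integral for $v$, which is continuous in $\omega$. Hence $L_k^Tv_k(z)\to L^Tv(z)$, and $|L^Tv(z)|\le CT^{-2s}$. Letting $T\to+\infty$ we get $Lv(z)=0$.

\smallskip\noindent{\it Step 3: the maximum principle.}
Suppose that $v(z)=1$. Then the function $2v(z)-v(z+\rho\omega)-v(z-\rho\omega)$ is continuous and nonnegative. Since $Lv(z)=0$, it vanishes for all $\rho>0$ and all $\omega\in{\rm supp}\,a$. That is, $v=1$ on the line $z+\R\omega$ for each such $\omega$. By \eqref{ell}, the support of $a$ contains a basis of $\R^n$. Starting from $z=0$ and moving along these $n$ directions in turn, we obtain $v\equiv1$. But then \eqref{v} and \eqref{rep} give $1=\int\eta=0$, a contradiction.
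\end{proof}

It remains to add up the frequencies.

\begin{proof}[Proof of Theorem \ref{MAIN}]
Write $\beta+2s=s+\gamma=m+\theta$, with $m$ an integer and $\theta\in(0,1)$. Fix $x_0\in\Omega$, and let $R=d(x_0)$, $B=B_{R/2}(x_0)$ and $r_j=2^{-j}R$. By \eqref{LP}, $u=\sum_{j\ge0}f_j$, where $f_0=\Phi_R*u$ and $f_j=P_{r_j}u$ for $j\ge1$. We claim that
\begin{equation}\label{der}
|\nabla^if_j|\le C\,r_j^{m+\theta-i}\,R^{-\gamma}\quad\text{in }B,\qquad\text{for }0\le i\le m+1 .
\end{equation}
For $j=0$ the right hand side is $CR^{s-i}$, and the claim follows from \eqref{bd}. For $j\ge1$ and $r=r_j$, we use \eqref{rep}, Proposition \ref{KEY} and \eqref{W} to get
$$|\nabla^iP_ru(x)|\le r^{-i}\int|\nabla^i\eta(y)|\,|P_ru(x-ry)|\,dy\le C\,r^{s-i}\,W_r(x)^{-\gamma}.$$
Since $W_r\ge R/(2r)$ in $B$, this proves \eqref{der}.

By \eqref{der}, the series converges in $C^m(B)$, and
\begin{equation}\label{fin1}
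|\nabla^iu|\le CR^{s-i}\quad\text{in }B,\qquad\text{for }0\le i\le m .
\end{equation}
For $x\ne y$ in $B$, we use \eqref{der} with $i=m$ when $r_j\le|x-y|$, and with $i=m+1$ otherwise. Summing two geometric series, we obtain
\begin{equation}\label{fin2}
\begin{split}
|\nabla^mu(x)-\nabla^mu(y)|&\le CR^{-\gamma}\sum_{j\ge0}\min\big\{r_j^\theta,\ |x-y|\,r_j^{\theta-1}\big\}\\
&\le CR^{-\gamma}\,|x-y|^\theta .
\end{split}
\end{equation}

Finally, \eqref{fin1} bounds $\|u\|_{C^m(\Omega_\delta)}$. The H\"older quotient of $\nabla^mu$ at $x,y\in\Omega_\delta$ is bounded by \eqref{fin2}, with $x_0=x$, if $|x-y|<\delta/2$, and by \eqref{fin1} otherwise. This completes the proof.
\end{proof}

\end{document}
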